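\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newenvironment{roenumerate}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newcommand{\cs}{\mathscr{S}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\cm}{\mathscr{M}}
\newcommand{\cn}{\mathscr{N}}
\newcommand{\cl}{\mathscr{L}}
\newcommand{\car}{\mathscr{R}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\fl}{\mathfrak{L}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\op}{^{\mathrm{op}}}
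\newcommand{\wh}{\widehat}
\newcommand{\la}{\longrightarrow}
\newcommand{\MMod}[1]{\text{\rm Mod-}#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Involutivity for excellent metrics]{Sequences, towers, and a short
proof of the involutivity theorem for excellent metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman proved that, for triangulated categories with excellent metrics,
the passage from $\cs$ to $\fs(\cs)\op$ is an involution up to direct
summands. We give a short proof, with the same hypotheses and the same
conclusions.

The original argument measures arbitrary morphisms in the Cauchy
completion of $\cs$, and approximates arbitrary strong triangles there.
We show that neither step is necessary. The only morphisms of the
completion that need measuring are those from $\cs$ to $\fs(\cs)$, and
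the triangulations can be compared using TR3 and the five lemma.
\end{abstract}

\subjclass[2020]{Primary 18G80}
\keywords{Triangulated categories, metrics, completions, duality}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This note is a companion to Neeman's article \cite{N25}, whose background
is a theorem of Rickard \cite{Rickard}: for left-coherent rings, the
categories of perfect complexes are triangle equivalent exactly when the
bounded derived categories of finitely presented modules are. In
\cite{N18} Neeman explained this by a completion procedure
$\cs\mapsto\fs(\cs)$ for triangulated categories with a metric; a
different completion is due to Krause \cite{Krause}. In \cite{N25} he
isolated the \emph{excellent} metrics, for which the passage from $\cs$ to
$\fs(\cs)\op$ is undone by repeating it. These metrics have since been
applied to the uniqueness of enhancements \cite{CNS}. Our aim is a short
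proof of the main theorem of \cite{N25}, and we start with the definitions
needed to state it.

\begin{reminder}\label{R:basic}
Let $\cs$ be an essentially small triangulated category. A \emph{good
metric} on $\cs$ is a sequence of full subcategories
$\{\cm_m,\,m\in\nn\}$, each containing $0$ and closed under extensions,
with $\Sigma^{-1}\cm_{m+1}\cup\cm_{m+1}\cup\Sigma\cm_{m+1}\subset\cm_m$.
We call a morphism \emph{$m$-short} if its cone lies in $\cm_m$. A
sequence $x_1\to x_2\to\cdots$, or a tower $\cdots\to x_2\to x_1$, is
\emph{Cauchy} if for each $m$ all but finitely many of its arrows are
$m$-short. A sequence or tower of triangles is Cauchy if it is so at each
vertex.

We regard $\cs$, via Yoneda, as a full subcategory of the category
$\MMod\cs$ of additive functors $\cs\op\to\mathrm{Ab}$, and take
perpendiculars there. A \emph{presentation} of $X\in\MMod\cs$ is a Cauchy
sequence in $\cs$ with colimit $X$. The objects admitting a presentation
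form the full subcategory $\fl(\cs)$, and those admitting one inside
$\cm_m$ form $\cl_m$. Put
\[
\fs(\cs)=\fl(\cs)\cap\bigcup_{n\in\nn}\cm_n^\perp\ ,
\qquad\qquad
\cn_m=\fs(\cs)\cap\cl_m\ .
\]
A \emph{strong triangle} is the colimit of a Cauchy sequence of
distinguished triangles of $\cs$. We quote one result about metrics,
without which the main theorem cannot be stated:
\begin{quote}
\emph{The category $\fs(\cs)$ is triangulated, with distinguished
triangles the strong triangles whose vertices lie in $\fs(\cs)$.}
\end{quote}
This is proved in \cite[Section~2]{N18}; see also
\cite[Definition~13 and Theorem~15]{N20}. The $\cn_m$ form a good metric
on $\fs(\cs)$ by Corollary~\ref{C:good} below, and so the $\cn_m\op$ form
one on $\fs(\cs)\op$.
\end{reminder}

\begin{defin}\label{D:exc}
Let $x\in\cs$ and $B\in\fs(\cs)$. A morphism $u:x\to B$ is an
\emph{$m$-link} if there are a presentation $b_*$ of $B$ and compatible
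$m$-short morphisms $x\to b_j$ with colimit $u$. We say that $b_*$
\emph{witnesses} the link. The metric is \emph{excellent} if:
\begin{enumerate}
\item[(E1)] Every object of $\cs$ lies in ${}^\perp\cm_n$ for some $n$.
\item[(E2)] For each $m$ there is an $n>m$ such that every $y\in\cs$ is
the target of an $m$-short morphism $x\to y$ with
$x\in\cs\cap{}^\perp\cm_n$.
\item[(E3)] For each $m$ there is an $n>m$ such that every $x\in\cs$ is
the source of an $m$-link $x\to B$ with $B\in\cm_n^\perp$.
\end{enumerate}
\end{defin}

This is \cite[Definition~2.1]{N25}. In the language used there, an
$m$-link is a morphism of type $m$ with respect to the constant sequence
on $x$ and some presentation of $B$. Condition (E3) is written there with
$\cl_n^\perp$, which equals $\cm_n^\perp$ because $\cl_n$ contains $\cm_n$
and consists of colimits of objects of $\cm_n$.

Now consider the functor
\[
\wh Y:(\MMod\cs)\op\la\MMod{\fs(\cs)\op}\ ,\qquad
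\wh Y(X)=\Hom(X,-)\big|_{\fs(\cs)}\ .
\]
On $\fs(\cs)\op$ it is the Yoneda embedding. Write
$\wh\cs=\fs\big(\fs(\cs)\op\big)\op$, and let $\{\wh\cm_m\}$ be the metric
on $\wh\cs$ obtained by performing the construction of
Reminder~\ref{R:basic} twice. The main theorem is the following.

\begin{theorem}[Neeman]\label{T:main}
Let $\cs$ be a triangulated category with an excellent metric $\{\cm_m\}$.
\begin{roenumerate}
\item The metric $\{\cn_m\op\}$ on $\fs(\cs)\op$ is excellent.
\item The functor $\wh Y$ induces a fully faithful, triangulated functor
$\cs\to\wh\cs$, and every object of $\wh\cs$ is a direct summand of an
object in its image.
\item We have $\wh Y(\cm_m)\subset\wh\cm_m$, and every object of
$\wh\cm_m$ is a direct summand of an object of $\wh Y(\cm_m)$.
\item Suppose that $\cs=\fs(\car)\op$, with the metric induced by an
excellent metric on $\car$. Then $\cs\to\wh\cs$ is a triangle equivalence,
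and it identifies $\cm_m$ with $\wh\cm_m$ for every $m$.
\end{roenumerate}
\end{theorem}

It comes together with a duality of completions. Let
$\wh\cl_m\subset\fl\big(\fs(\cs)\op\big)$ be the analogue of $\cl_m$ for
the metric $\{\cn_m\op\}$.

\begin{theorem}[Neeman]\label{T:dual}
If the metric on $\cs$ is excellent, then $\wh Y$ restricts to
equivalences $\fl(\cs)\op\to\fl\big(\fs(\cs)\op\big)$ and
$\cl_m\op\to\wh\cl_m$.
\end{theorem}

Together these are \cite[Theorems~0.9 and~0.16]{N25}. In Theorem~0.9(v)
of that article the ``op'' in our part (iv) is not printed; the statement
we give is the one established in \cite[Remark~4.7]{N25}. As in
\cite{N25}, we assume no enhancement, no idempotent completeness, and no
closure of the $\cm_m$ under direct summands.

\begin{discussion}
The original proof occupies Sections~1--4 of \cite{N25}, and I know of no
other. It relies on two pieces of machinery. The first is a calculus of
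``type-$m$'' morphisms between arbitrary objects of $\fl(\cs)$. The type
depends on chosen presentations, which must be carried through the whole
argument. The second, which fills Section~3, approximates an arbitrary
strong triangle by a tower of triangles in $\fs(\cs)$, with extra control
on two of the vertices. It is used for the excellence of $\fs(\cs)\op$,
for the exactness of $\cs\to\wh\cs$, and for the statements about
summands.

We replace the first by three elementary properties of links, listed in
Lemma~\ref{L:link}. Being a link is a property of the morphism alone. We
do without the second altogether, because of two observations.
\begin{roenumerate}
\item The notion of a link is self-dual. A link $x\to B$ is by definition
a colimit of short morphisms out of $x$, and Lemma~\ref{L:selfdual} shows
that it is also a limit of short morphisms into $B$. This gives (E3) for
$\fs(\cs)\op$, and the statements about summands.
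\item To see that $\cs\to\wh\cs$ is triangulated, no tower of triangles
has to be built. The category $\wh\cs$ is already known to be
triangulated, so each morphism of $\cs$ has a cone there, and this cone
comes with a tower. Proposition~\ref{P:exact} compares it with the cone in
$\cs$.
\end{roenumerate}
\end{discussion}

\begin{remark}
Several of the ideas below are borrowed. Lemmas~\ref{L:short}
and~\ref{L:present} belong to the basic theory in \cite{N18}, and
Corollary~\ref{C:good} is \cite[Lemma~1.6]{N25}. Lemma~\ref{L:link} is the
small part of Neeman's calculus that we keep. The plan of proving
Theorem~\ref{T:dual} by trading sequences for towers, and back, is his
\cite[Lemmas~2.11, 2.13 and~2.15]{N25}. So are the description of $\wh\cs$
inside $\fl(\cs)$, the verification of (E1) and (E2) for $\fs(\cs)\op$,
and the deduction of Theorem~\ref{T:main}(iv). Describing a point of a
completion from two sides at once goes back, for categories, to Isbell
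\cite{Isbell} and Lawvere \cite{Lawvere}.

No result of \cite{N25} is assumed. Beyond the theorem quoted in
Reminder~\ref{R:basic} we use only standard facts about triangulated
categories. The two theorems are proved in
Sections~\ref{S:links}--\ref{S:inv}. Section~\ref{S:strong} is an optional
complement.
\end{remark}

\section{Links, and the metric on $\fs(\cs)$}\label{S:links}

In this section the metric is only assumed good.

\begin{notation}\label{N:conv}
From now on $\ct=\fs(\cs)$ and $\fl=\fl(\cs)$. A functor \emph{inverts} a
morphism if it takes it to an isomorphism. For $p\in\cs$ the functor
$\Hom(p,-)$ commutes with colimits in $\MMod\cs$, and filtered colimits
are exact. We will use the following consequences freely.
\begin{roenumerate}
\item Strong triangles give long exact sequences in $\MMod\cs$. In
particular $\Hom(p,-)$ is homological on $\ct$ for $p\in\cs$.
\item For $X\in\fl$ the functor $\Hom(-,X)$ is cohomological on $\cs$.
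\item $\cs\cap{}^\perp\cm_n\subset{}^\perp\cn_n$. We also have
$\cm_n^\perp=\cl_n^\perp\subset\cn_n^\perp$.
\end{roenumerate}
\end{notation}

\begin{lemma}\label{L:short}
In any triangulated category with a good metric $\{\cm_m\}$:
\begin{roenumerate}
\item A composite of $m$-short morphisms is $m$-short.
\item If $gf$ is $m$-short and one of $f,g$ is $(m+1)$-short, then the
other is $m$-short.
\item If $x\to y$ is $(m+1)$-short, then $x\in\cm_m$ if and only if
$y\in\cm_m$.
\item A homological or cohomological functor vanishing on $\cm_m$ inverts
all $(m+1)$-short morphisms.
\end{roenumerate}
\end{lemma}

\begin{proof}
The octahedral axiom gives a triangle
$\Cone(f)\to\Cone(gf)\to\Cone(g)$, whence (i) and (ii). Applying these to
$0\to x\to y$ gives (iii). For (iv), the cone of an $(m+1)$-short morphism
and its desuspension both lie in $\cm_m$.
\end{proof}

\begin{lemma}\label{L:present}
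Let $A\xrightarrow{f}B\to C\to\Sigma A$ be a distinguished triangle in
$\ct$, and suppose given presentations of two of $A,B,C$. After passing to
subsequences, they extend to a Cauchy sequence of distinguished triangles
$a_*\to b_*\to c_*\to\Sigma a_*$ whose colimit is the given triangle.
\end{lemma}

\begin{proof}
By rotating we may assume that $a_*$ and $b_*$ are given. Since each
$\Hom(a_j,-)$ commutes with colimits, we can inductively pass to a
subsequence of $b_*$ and lift $f$ to a map of sequences $f_*:a_*\to b_*$.
Complete each $f_j$ to a distinguished triangle with third vertex $c_j$.
The $3\times3$ lemma \cite[Proposition~1.1.11]{BBD} extends the square
formed by $f_j$ and $f_{j+1}$ to a morphism of these triangles, for which
there is a distinguished triangle
\begin{equation}\label{E:33}
\Cone(b_j\to b_{j+1})\la\Cone(c_j\to c_{j+1})\la
\Sigma\Cone(a_j\to a_{j+1})\ .
\end{equation}
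Hence $c_*$ is Cauchy. Its colimit $C'$ sits in an exact sequence
$B\to C'\to\Sigma A$, so it lies in $\cm_n^\perp$ for large $n$. The
colimit of our triangles is therefore a distinguished triangle of $\ct$ on
$f$. It is isomorphic to the given one by a map which is the identity on
$A$ and $B$.
\end{proof}

\begin{corollary}\label{C:good}
The subcategories $\cn_m$ form a good metric on $\ct$.
\end{corollary}

\begin{proof}
Only closure under extensions is not immediate. If $A,C\in\cn_m$, apply
Lemma~\ref{L:present} to presentations of $A$ and $C$ inside $\cm_m$. The
resulting presentation of $B$ lies in $\cm_m$.
\end{proof}

Thus we may speak of $m$-short morphisms in $\ct$. The cone of a morphism
in $\ct\op$ is the desuspension of its cone in $\ct$. Hence a morphism
which is $(m+1)$-short in one of these categories is $m$-short in the
other, and Cauchy sequences in $\ct\op$ are the same as Cauchy towers in
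$\ct$.

\begin{lemma}\label{L:link}
Links have the following properties.
\begin{roenumerate}
\item If $b_*$ presents $B\in\ct$, then $b_j\to B$ is an $m$-link for
$j\gg0$. An $m$-short morphism in $\cs$ followed by an $m$-link is an
$m$-link.
\item Every $(m+1)$-link is inverted by $\Hom(p,-)$ for
$p\in\cs\cap{}^\perp\cm_m$, and by $\Hom(-,Q)$ for
$Q\in\ct\cap\cm_m^\perp$.
\item Let $u:x\to A$ be an $(m+1)$-link and $f:A\to B$ a morphism in
$\ct$. If $fu$ is also an $(m+1)$-link, then $f$ is $m$-short.
\end{roenumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{L:short}(i). In (ii), both functors
invert the witnessing morphisms $x\to b_j$ by Lemma~\ref{L:short}(iv), and
hence invert their colimit.

For (iii), apply Lemma~\ref{L:present} to a triangle on $f$ and to
presentations $a_*,b_*$ witnessing the two links. The composites
$x\to a_j\to b_j$ and the witnessing morphisms $x\to b_j$ have the same
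colimit $fu$, so they agree for $j\gg0$. By Lemma~\ref{L:short}(ii) we get
$c_j\in\cm_m$ for $j\gg0$, and therefore $\Cone(f)\in\cn_m$.
\end{proof}

\section{Cuts, and the equivalence
$\fl(\cs)\op\cong\fl\big(\fs(\cs)\op\big)$}\label{S:cuts}

For the rest of the article the metric on $\cs$ is excellent. We will
describe an object of $\fl$ as one describes a real number by nested
intervals, with left endpoints in $\cs$ and right endpoints in $\ct$.

\begin{defin}
A \emph{cut} $(x_*,B_*)$ is a commutative diagram
\[\xymatrix{
x_1\ar[r]\ar[d]_{u_1}&x_2\ar[r]\ar[d]_{u_2}&x_3\ar[r]\ar[d]_{u_3}&\cdots\\
B_1&B_2\ar[l]&B_3\ar[l]&\cdots\ar[l]
}\]
in which $x_*$ is a Cauchy sequence in $\cs$, $B_*$ is a Cauchy tower in
$\ct$, and for each $m$ the morphism $u_i$ is an $m$-link for all $i\gg0$.
\end{defin}

With $X=\colim x_*$, a cut gives compatible factorizations
$x_i\to X\to B_i$ of the $u_i$.

\begin{lemma}\label{L:cut}
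For any cut, the induced maps $X\to\lim B_*$ in $\MMod\cs$ and
$\colim\wh Y(B_*)\to\wh Y(X)$ in $\MMod{\ct\op}$ are isomorphisms.
\end{lemma}

\begin{proof}
Let $p\in\cs$ and $Q\in\ct$. By (E1) and the definition of $\ct$, there is
an $m$ with $p\in{}^\perp\cm_m$ and $Q\in\cm_m^\perp$. For $i\gg0$ the
functors $\Hom(p,-)$ and $\Hom(-,Q)$ invert $x_i\to X$ by
Lemma~\ref{L:short}(iv), and invert $u_i$ by Lemma~\ref{L:link}(ii). So
they invert $X\to B_i$ for $i\gg0$, which gives both assertions.
\end{proof}

The next two lemmas say that either half of a cut may be prescribed. Fix
$\ell\in\nn$. Conditions (E2) and (E3) remain true when $n$ is increased,
so we may choose integers $\ell<m_1<m_2<\cdots$ such that both hold with
$m=m_i$ and $n=m_{i+1}-1$.

\begin{lemma}\label{L:seq}
Every Cauchy sequence $x_*$ in $\cs$ has a subsequence which is the top
row of a cut. If $x_*$ lies in $\cm_\ell$, the bottom row can be chosen in
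$\cn_\ell$.
\end{lemma}

\begin{proof}
Pass to a subsequence in which $x_i\to x_{i+1}$ is $m_{i+1}$-short. By
(E3) choose $m_i$-links $u_i:x_i\to B_i$ with
$B_i\in\cm_{m_{i+1}-1}^\perp$. The composite $x_i\to x_{i+1}\to B_{i+1}$
is an $m_{i+1}$-link, so $u_i$ factors uniquely through it by
Lemma~\ref{L:link}(ii). The resulting morphism $B_{i+1}\to B_i$ is
$(m_i-1)$-short by Lemma~\ref{L:link}(iii), and we have a cut. If
$x_i\in\cm_\ell$, then a presentation witnessing $u_i$ lies in $\cm_\ell$
by Lemma~\ref{L:short}(iii).
\end{proof}

\begin{lemma}\label{L:tower}
Every Cauchy tower $B_*$ in $\ct$ has a subtower which is the bottom row
of a cut. If $B_*$ lies in $\cn_\ell$, the top row can be chosen in
$\cm_\ell$.
\end{lemma}

\begin{proof}
Pass to a subtower in which $\beta_i:B_{i+1}\to B_i$ is $m_{i+1}$-short.
We inductively construct $m_i$-links $u_i:x_i\to B_i$ with
$x_i\in{}^\perp\cm_{m_{i+1}-1}$. To start, take a presentation $b_*$ of
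$B_1$, inside $\cm_\ell$ if $B_1\in\cn_\ell$. Let $u_1$ be a composite
$x_1\to b_j\to B_1$, where $b_j\to B_1$ is an $m_1$-link and $x_1\to b_j$
is an $m_1$-short morphism given by (E2).

Suppose $u_i$ is constructed, and now let $b_*$ witness it. Apply
Lemma~\ref{L:present} to $b_*$ and to a presentation of $\Cone(\beta_i)$
inside $\cm_{m_{i+1}}$. After passing to subsequences, we obtain a
presentation $b'_*$ of $B_{i+1}$ and $m_{i+1}$-short morphisms
$b'_j\to b_j$ with colimit $\beta_i$. Fix $j$ so that $b'_j\to B_{i+1}$ is
an $m_{i+1}$-link, and let $x_{i+1}\to b'_j$ be an $m_{i+1}$-short
morphism given by (E2). Define $u_{i+1}$ to be the top row of
\[\xymatrix{
x_{i+1}\ar[r]&b'_j\ar[r]\ar[d]&B_{i+1}\ar[d]^{\beta_i}\\
x_i\ar[r]\ar@{.>}[u]&b_j\ar[r]&B_i
}\]
whose bottom row is $u_i$. The composite $x_{i+1}\to b_j$ is
$m_{i+1}$-short, so $\Hom(x_i,-)$ inverts it. Hence there is a dotted
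arrow making the diagram commute, and it is $m_i$-short by
Lemma~\ref{L:short}(ii). This produces the cut. If $B_1\in\cn_\ell$, then
Lemma~\ref{L:short}(iii) shows that $x_1$, and then every $x_i$, lies in
$\cm_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dual}]
By Lemma~\ref{L:cut} each cut determines an object $X=\colim x_*$ of $\fl$
and an object $\colim\wh Y(B_*)$ of $\fl(\ct\op)$, and $\wh Y$ takes the
first to the second. By Lemmas~\ref{L:seq} and~\ref{L:tower}, every object
of either category comes from a cut. Moreover every object of $\cl_\ell$
or of $\wh\cl_\ell$ comes from a cut with rows in $\cm_\ell$ and
$\cn_\ell$. So $\wh Y$ gives essentially surjective functors
$\fl\op\to\fl(\ct\op)$ and $\cl_\ell\op\to\wh\cl_\ell$.

If $X$ comes from $(x_*,B_*)$ and $Z\in\fl$, then Lemma~\ref{L:cut} and
Yoneda's lemma for $\ct\op$ give
\[
\Hom(Z,X)=\lim\Hom(Z,B_i)=\lim\Hom\big(\wh Y(B_i),\wh Y(Z)\big)
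=\Hom\big(\wh Y(X),\wh Y(Z)\big)\ .
\]
The composite is the map induced by $\wh Y$, which is therefore fully
faithful on $\fl\op$.
\end{proof}

\section{The excellence of $\fs(\cs)\op$, and the comparison of $\cs$ with
$\wh\cs$}\label{S:inv}

\begin{discussion}\label{D:ident}
We use Theorem~\ref{T:dual} to identify $\fl(\ct\op)\op$ with $\fl$, and
$\wh\cl_m\op$ with $\cl_m$. The identification is the identity on $\ct$
and is compatible with suspension. By Lemmas~\ref{L:cut}
and~\ref{L:tower}, it turns the colimit of a Cauchy sequence in $\ct\op$
into the limit, in $\MMod\cs$, of the corresponding tower. The definitions
of Reminder~\ref{R:basic}, applied to $\ct\op$, now read
\begin{equation}\label{E:hat}
\wh\cs=\fl\cap\bigcup_{n\in\nn}{}^\perp\cn_n\ ,\qquad\qquad
\wh\cm_m=\wh\cs\cap\cl_m\ ,
\end{equation}
and they say that every distinguished triangle of $\wh\cs$ is the limit of
a Cauchy tower of distinguished triangles of $\ct$.

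By (E1) and Notation~\ref{N:conv}(iii) we have $\cs\subset\wh\cs$, and
hence $\cm_m\subset\wh\cm_m$. The functor $\cs\to\wh\cs$ of
Theorem~\ref{T:main} is this full inclusion.
\end{discussion}

The key to this section is that a link can be read from either end.

\begin{lemma}\label{L:selfdual}
Let $u:x\to B$ be an $(m+1)$-link. Then $x$ is the limit of a Cauchy tower
$E_*$ in $\ct$, and $u$ is the limit of compatible $m$-short morphisms
$E_i\to B$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:seq} to the constant sequence on $x$, and let $E_*$ be
the bottom row of the cut. By Lemma~\ref{L:cut} we have $x=\lim E_*$, and
$u$ factors through some $E_k$. For $i\gg k$ the morphism $x\to E_i$ is an
$(m+1)$-link, so $E_i\to E_k\to B$ is $m$-short by
Lemma~\ref{L:link}(iii). Discard the earlier terms.
\end{proof}

\begin{prop}\label{P:exc}
The metric $\{\cn_m\op\}$ on $\ct\op$ is excellent.
\end{prop}

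\begin{proof}
Each object of $\ct$ lies in some $\cm_n^\perp\subset\cn_n^\perp$, which
is (E1) for $\ct\op$. Given $m$, choose $n>m+2$ so that (E2) and (E3) hold
in $\cs$ for the pair $m+2,\,n$. Let $B\in\ct$, and choose an $(n+1)$-link
$v:x\to B$ by Lemma~\ref{L:link}(i).

By (E3) there is an $(m+2)$-link $x\to D$ with
$D\in\cm_n^\perp\subset\cn_n^\perp$. By Lemma~\ref{L:link}(ii) and (iii)
it is the composite of $v$ with an $(m+1)$-short morphism $B\to D$. The
latter is $m$-short in $\ct\op$, which proves (E2) for $\ct\op$.

By (E2) there is an $(m+2)$-short morphism $e\to x$ with
$e\in\cs\cap{}^\perp\cm_n\subset{}^\perp\cn_n$. Its composite with $v$ is
an $(m+2)$-link $e\to B$. By Lemma~\ref{L:selfdual} this is the limit of
$(m+1)$-short morphisms $E_i\to B$, with $E_*$ a Cauchy tower. Read in
$\ct\op$, it is an $m$-link from $B$ to $e$. This proves (E3) for
$\ct\op$.
\end{proof}

\begin{prop}\label{P:dense}
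Every $X\in\wh\cs$ is a direct summand of an object of $\cs$, and every
$X\in\wh\cm_\ell$ is a direct summand of an object of $\cm_\ell$.
\end{prop}

\begin{proof}
Choose a cut $(x_*,B_*)$ with $X=\colim x_*$, taking $x_*$ inside
$\cm_\ell$ if $X\in\wh\cm_\ell$. The functor $H=\Hom(X,-)$ is homological
on $\ct$, since by Lemma~\ref{L:cut} it is a filtered colimit of
representables there. It vanishes on some $\cn_n$ by \eqref{E:hat}, and so
inverts the $(n+1)$-short morphisms of $\ct$.

As $H$ preserves limits, it inverts $X=\lim B_*\to B_i$ for $i\gg0$. For
the same reason, and by Lemma~\ref{L:selfdual}, it inverts every
$(n+2)$-link, in particular the composite $x_i\to X\to B_i$ for $i\gg0$.
Thus $\Hom(X,x_i)\to\Hom(X,X)$ is bijective for $i\gg0$, and $x_i\to X$ is
a split epimorphism in the triangulated category $\wh\cs$.
\end{proof}

\begin{prop}\label{P:exact}
The inclusion $\cs\subset\wh\cs$ is triangulated.
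\end{prop}

\begin{proof}
Let $t$ be a distinguished triangle in $\cs$, and complete its first
morphism to a distinguished triangle $T$ in $\wh\cs$:
\[
t:\ a\xrightarrow{f}b\xrightarrow{g}c\xrightarrow{h}\Sigma a\ ,
\qquad\qquad
T:\ a\xrightarrow{f}b\xrightarrow{g'}Z\xrightarrow{h'}\Sigma a\ .
\]
It suffices to show that $t\cong T$. Write $T=\lim T_i$ for a Cauchy tower
of distinguished triangles $T_i$ in $\ct$. For $p\in\cs$ the functor
$\Hom(p,-)$ is homological on $\ct$, and by (E1) it vanishes on some
$\cn_n$. It therefore takes Cauchy towers to eventually constant ones, so
\begin{equation}\label{E:stable}
\Hom(p,T)\la\Hom(p,T_i)\quad\text{is bijective at all four terms, for }
i\gg0\ .
\end{equation}
For the same reason $T$, like each $T_i$, gives a long exact sequence in
$\MMod\cs$.

Fix an $i$ for which \eqref{E:stable} holds with $p=b$ and with $p=c$.
Write $T_i=(A\to B\to C\to\Sigma A)$, and let
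$(\alpha,\beta,\gamma):T\to T_i$ be the projection. Now $T_i$ is the
colimit of a sequence of distinguished triangles of $\cs$, and the
commutative square $(\alpha,\beta)$, from $f$ to $A\to B$, lifts to one of
them. Axiom TR3 in $\cs$ then provides $\delta:c\to C$ such that
$(\alpha,\beta,\delta):t\to T_i$ is a morphism of triangles.

By \eqref{E:stable} we have $\delta=\gamma\varphi$ for some
$\varphi:c\to Z$. Since both $(\alpha,\beta,\gamma)$ and
$(\alpha,\beta,\delta)$ are morphisms of triangles,
\[
\gamma\varphi g=\gamma g'\qquad\text{and}\qquad
(\Sigma\alpha)h'\varphi=(\Sigma\alpha)h\ .
\]
By \eqref{E:stable} again, $\varphi g=g'$ and $h'\varphi=h$. So
$(1,1,\varphi):t\to T$ is a morphism of triangles, and the five lemma in
$\MMod\cs$ shows that $\varphi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (i) is Proposition~\ref{P:exc}. Parts (ii) and (iii) are
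Discussion~\ref{D:ident} together with Propositions~\ref{P:dense}
and~\ref{P:exact}.

For (iv), after renaming $\car$ as $\cs$, we must examine the inclusion
$\ct\op\subset\wh{\ct\op}$. By (i), everything we have proved applies to
$\ct\op$. So the inclusion is triangulated, and $\wh{\ct\op}$ is a full
subcategory of $\fl(\ct\op)=\fl\op$ whose objects are retracts of objects
of $\ct\op$. By \eqref{E:hat}, applied to $\ct\op$, its metric consists of
its intersections with the $\wh\cl_m=\cl_m\op$. But
$\ct=\fl\cap\bigcup_n\cm_n^\perp$ is closed under retracts in $\fl$, and
$\ct\cap\cl_m=\cn_m$. Hence $\wh{\ct\op}=\ct\op$, with the same metric.
\end{proof}

\section{A complement on strong triangles}\label{S:strong}

The theorems are now proved, without our having shown that $\wh Y$
preserves strong triangles. That fact, \cite[Proposition~3.1]{N25}, is of
independent interest, and it too has a short proof in terms of links.

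\begin{prop}
Every strong triangle in $\fl$ is the limit of a Cauchy tower of
distinguished triangles of $\ct$. That is, $\wh Y$ takes it to a strong
triangle in $\fl(\ct\op)$.
\end{prop}

\begin{proof}
We first prove (E3) for triangles: \emph{for each $m$ there is an $n>m$
such that every distinguished triangle $t=(a\to b\to c\to\Sigma a)$ of
$\cs$ maps, by three $m$-links, to a distinguished triangle of $\ct$ with
all four terms in $\cm_n^\perp$.}

By (E3) choose an $(m+1)$-link $b\to B$ with $B\in\cm_k^\perp$, and a
$(k+1)$-link $a\to A$ with $A\in\cm_l^\perp$, where $m<k<l$ depend only on
$m$. By Lemma~\ref{L:link}(ii) the composite $a\to b\to B$ extends to
$f:A\to B$. Discarding initial terms of witnessing presentations, we get
presentations $a=a_0\to a_1\to\cdots$ and $b=b_0\to b_1\to\cdots$ of $A$
and $B$ in which every arrow is $(m+1)$-short. Carry out the construction
of Lemma~\ref{L:present} for $f$, with $t$ as its $0$th stage. By
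\eqref{E:33} every $c_j\to c_{j+1}$ is $m$-short, so $c\to C=\colim c_*$
is an $m$-link. Finally $A$, $B$ and $\Sigma A$ lie in $\cm_{l+1}^\perp$,
hence so does $C$, and we take $n=l+1$.

Now let $t_*$ be a Cauchy sequence of distinguished triangles in $\cs$.
Repeat the proof of Lemma~\ref{L:seq} at the three vertices
simultaneously, using the statement just proved in place of (E3), both to
choose the $m_i$ and to choose the links $t_i\to T_i$. This gives three
cuts. The three maps from $T_{i+1}$ to $T_i$ form a morphism of triangles.
Indeed, each square to be checked ends in an object of
$\cm_{m_{i+1}-1}^\perp$, and commutes after precomposition with the
$m_{i+1}$-link out of the corresponding vertex of $t_i$; so it commutes by
Lemma~\ref{L:link}(ii). Lemma~\ref{L:cut} now gives
$\colim t_*=\lim T_*$.
\end{proof}

\end{document}
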